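\documentclass[11pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\id}{id}
\newcommand{\abs}[1]{\left| #1 \right|}
\newcommand{\norm}[1]{\left\| #1 \right\|}
\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\bB{\mathbb{B}}
\def\cA{\mathcal{A}}
\def\cN{\mathcal{N}}
\def\e{\epsilon}
\def\vp{\varphi}
\def\w{\omega}

\begin{document}
\title{Bounding Lagrangian widths by rotating the ball}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Borman and McLean proved that, in a Liouville manifold, a closed orientable Lagrangian carrying a metric of non-positive curvature has width at most four times its displacement energy. We give a short proof which also lowers the constant to the optimal value two. The only input from Floer theory is the usual spectral invariant of a Hamiltonian. We deform a half turn of the embedded ball into a geodesic flow supported near the Lagrangian, and the sign of one determinant prevents the spectral invariant from dropping along the way.
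\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{Width and displacement energy}

Let $Q^{n}$ be a closed Lagrangian submanifold of $(M^{2n},\w)$. Write $z=q+ip$ for points of $\C^{n}$, with symplectic form $dq\wedge dp$, and put $\bB_{R}=\{\pi\abs{z}^{2}\leq R\}$. A symplectic embedding $\iota:\bB_{R}\to M$ is \textbf{relative} to $Q$ when $\iota^{-1}(Q)=\bB_{R}\cap\R^{n}$. The \textbf{width} $w(Q;M)$, introduced by Barraud--Cornea \cite{BC07}, is the supremum of the $R$ for which there is such an embedding. The \textbf{displacement energy} $e(Q;M)$ is the infimum of
$$
\norm{F}=\int_{0}^{1}(\max F_{t}-\min F_{t})\,dt
$$
over compactly supported Hamiltonians $F$ whose time-one map satisfies $\vp_{F}^{1}(Q)\cap Q=\emptyset$. We call $Q$ \textbf{displaceable} if some such $F$ exists.

\subsubsection{The bound on the width}

\begin{thm}\label{t:main}
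Let $Q$ be a closed, orientable, displaceable Lagrangian in a Liouville manifold $(M,\w)$. If $Q$ carries a Riemannian metric of non-positive sectional curvature, then
$$
w(Q;M)\leq 2\,e(Q;M).
$$
\end{thm}

With $4$ in place of $2$ this is the main theorem of Borman--McLean \cite[Theorem~1.1]{BM14}. (They use the maximum over $t$ rather than the integral in $\norm{F}$, which can only increase $e$.) The constant $2$ is optimal in every dimension, as we check in Section~\ref{s:sharp}. Some hypothesis on $Q$ is needed, since Dimitroglou Rizell \cite{Di15} showed that certain Lagrangians in $\C^{n}$ built in \cite{EEMS13} have infinite width.

\subsubsection{Previous bounds via holomorphic curves}

The established way to bound the width is to find a holomorphic curve of controlled area through the center of the ball. For monotone Lagrangians this gives $w\leq 2e$, by work of Albers \cite{Al05} and Biran--Cornea \cite{BiC09}. Charette \cite{Ch15} proved the same inequality for all Lagrangian two-tori in tame symplectic four-manifolds.

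Borman and McLean find their curve as a limit of Floer strips on an auxiliary Lagrangian. They use a wrapped capacity, a closed-open map, a second filtration of the Floer complex, and a target-local compactness theorem. Recently Faisal--Li \cite[Corollary~16]{FL26} obtained $w\leq4e$ for oriented spin aspherical Lagrangians in Liouville domains with $c_{1}=0$, by means of chain level string topology. Their result covers aspherical manifolds that ours does not, while ours needs no condition on spin structures or on $c_{1}$. To our knowledge the constant $2$ in Theorem~\ref{t:main} is new for non-monotone Lagrangians of dimension at least three.

The proof below produces no holomorphic curve. Beyond three standard properties of the spectral invariant, listed in Theorem~\ref{t:spectral}, it needs only Sard's theorem, Weinstein neighborhoods and Jacobi fields.

\subsection{Two inequalities for the spectral invariant}

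Fix a Liouville domain $W\subset M$ and let $c(H)$ be the spectral invariant of a Hamiltonian $H$ on $W$, recalled in Section~\ref{s:spectral}. A fixed point $x$ of a diffeomorphism $\vp$ is \textbf{even} if $\det(\id-d\vp_{x})>0$ and \textbf{odd} if $\det(\id-d\vp_{x})<0$. Degenerate fixed points are neither. The following theorem is proved in Section~\ref{s:ineq}.

\begin{thm}\label{t:ineq}
Let $G,K\geq0$ be autonomous Hamiltonians supported in $\Int W$.
\begin{enumerate}
\item[(i)] Comparison: Let $0<\e<\frac12$. Suppose that, for all $s\in[\e,1-\e]$, every fixed point $x$ of $\vp_{G}^{1-s}\circ\vp_{K}^{s}$ with $G(x)\geq K(x)+\e$ is odd. Then
$$
c(G)\leq c(K)+\e\,(1+2\max G).
$$
\item[(ii)] Energy-capacity: If $F$ is supported in $\Int W$ and $\vp_{F}^{1}$ displaces $\supp K$, then $c(K)\leq\norm{F}$.
\end{enumerate}
\end{thm}

Part (ii) is well known \cite{HZ94,FGS05}. The reason for (i) is that the spectral invariant is always the action of an even fixed point, after a small perturbation, and the action of a fixed point $x$ changes with $s$ at the rate $K(x)-G(x)$.

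\subsection{An overview of the proof}

Given a ball $\bB_{R}$ embedded relative to $Q$, let $G$ generate a half turn of the ball, cut off near its boundary. Then $c(G)=R/2$. Let $K$ be a bump function of $\abs{p}_{g}$ in a very thin Weinstein neighborhood of $Q$, so that its flow follows geodesics of the given metric $g$. By Theorem~\ref{t:ineq} it is enough to show that the fixed points of $\vp_{G}^{1-s}\circ\vp_{K}^{s}$ at which $G$ exceeds $K$ are odd.

A rotation through an angle in $(0,\pi)$ moves every point of $\R^{n}$ other than the origin off $\R^{n}$. Hence such a fixed point is close to the center of the ball, and it comes from a geodesic that leaves the center and returns there. Its parity is the sign of a product of two factors. The directions normal to the geodesic contribute a positive factor, because $Q$ is orientable and has no conjugate points. The direction along the geodesic contributes a negative factor, because we make $K$ a convex function of $\abs{p}_{g}$ wherever $G$ can exceed it.

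\subsection{Further discussion}

\subsubsection{Sources of the ideas}

Studying $Q$ through a geodesic Hamiltonian supported near it is an idea of Viterbo \cite{Vi90}. From \cite{BM14} we take the central observation that, for orientable $Q$ of non-positive curvature, the parity of a geodesic loop is decided by whether the profile of this Hamiltonian is convex or concave. Following a spectral invariant through a deformation, and using the index to rule out some orbits, is a standard technique, see for example \cite{HLS16}. Differentiating a minimax value at almost every parameter goes back to Struwe \cite{St90}. Lower bounds for spectral invariants near a Lagrangian, in terms of areas of holomorphic disks, were given by Cant--Zhang \cite{CZ24}. What we add is the composition with a rotation of the ball. It does the work of both the auxiliary Lagrangian and the area estimate in \cite{BM14}.

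\subsubsection{Sharpness}\label{s:sharp}

Let $T\subset\C^{n}$ be the product of $n$ round circles, each enclosing area $A$. Displacing one factor shows $e(T;\C^{n})\leq A$. In action-angle coordinates, $\C\setminus0$ is $\R/\Z\times(-A,\infty)$ and the circle is $\R/\Z\times\{0\}$. For $R<2A$, choose a smooth $f$ on $\{\pi q^{2}\leq R\}$ with $Af'(q)>\sqrt{R/\pi-q^{2}}$ and $\int f'<1$. Then $(q,p)\mapsto(f(q),p/f'(q))$ embeds the disk of area $R$ relative to the circle. The product of $n$ copies of this map embeds $\bB_{R}$ relative to $T$. So $w(T;\C^{n})\geq2A$, and Theorem~\ref{t:main} is an equality for $T$.

\section{The spectral invariant}\label{s:spectral}

\subsection{Preliminary definitions}

Let $(M,\w=d\theta)$ be a connected Liouville manifold. Every compact subset of $M$ lies in the interior of a \textbf{Liouville domain} $W\subset M$. This is a compact connected codimension zero submanifold with a collar $(\rho_{0},1]\times\partial W$ on which $\theta=\rho\,\theta|_{\partial W}$, where $\theta|_{\partial W}$ is a contact form.

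Our sign convention is $\w(X_{H},\cdot)=-dH$. In coordinates with $\w=dq\wedge dp$ it reads $\dot q=-\partial_{p}H$ and $\dot p=\partial_{q}H$. The $1$-periodic orbits of $H$, which we simply call \textbf{orbits}, are the critical points of the action
$$
\cA_{H}(x)=\int_{0}^{1}H(t,x(t))\,dt-\int_{S^{1}}x^{*}\theta .
$$
An orbit $x$ is even or odd if the fixed point $x(0)$ of $\vp_{H}^{1}$ is so. We call $H$ \textbf{non-degenerate} if each of its orbits is even or odd.

\begin{defn}
A Hamiltonian $H\in C^{\infty}(S^{1}\times W)$ is \textbf{admissible} if near $\partial W$ it equals $a(1-\rho)$, for a constant $a\geq0$ smaller than the period of every closed Reeb orbit on $\partial W$. In particular Hamiltonians supported in $\Int W$ are admissible.
\end{defn}

\subsection{The properties we use}

The Floer homology of a non-degenerate admissible $H$ is canonically isomorphic to $H_{*}(W,\partial W;\Z/2)$. The \textbf{spectral invariant} $c(H)$ is the lowest action level at which the fundamental class is represented by a Floer cycle, and $c$ extends to all admissible Hamiltonians by continuity. This construction is due to Frauenfelder--Schlenk \cite{FS07}, following Viterbo \cite{Vi92} and Schwarz \cite{Sc00}. Their Hamiltonians are the negatives of ours, and \cite[Section~1.1]{FGS05} has a summary with our signs.

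\begin{thm}[\cite{FS07}]\label{t:spectral}
Let $H$ and $H'$ be admissible.
\begin{enumerate}
\item[(a)] Continuity: $c(H)-c(H')\leq\int_{0}^{1}\max_{W}(H_{t}-H'_{t})\,dt$.
\item[(b)] Spectrality: If $H$ is supported in $\Int W$, then $c(H)$ is the action of an orbit of $H$. If $H$ is non-degenerate, then $c(H)$ is the action of an even orbit of $H$.
\item[(c)] Normalization: $c(0)=0$, and $c(H)>0$ if $H\geq0$ is autonomous, supported in $\Int W$ and not identically zero.
\end{enumerate}
\end{thm}

The word ``even'' in (b) only records the grading. Normalize the Conley--Zehnder index $\mu$ to agree with the Morse index for $C^{2}$-small autonomous Hamiltonians. Whatever $c_{1}(W)$ is, $\mu$ is defined modulo $2$, and $(-1)^{\mu(x)}$ is the sign of $\det(\id-d\vp^{1}_{H})$ at $x(0)$, see \cite[Section~3]{SZ92}. The fundamental class has degree $2n$, so it is represented by sums of even orbits.

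\section{Proving Theorem~\ref{t:main} with the spectral invariant}\label{s:main}

Let $Q\subset M$ be as in Theorem~\ref{t:main} and let $g$ be a metric of non-positive curvature on $Q$. Fix an embedding of $\bB_{R}$ relative to $Q$ and identify $\bB_{R}$ with its image. Then $q$ is a chart on $Q\cap\bB_{R}$. We write $\abs{\cdot}$ for the Euclidean norm and $\abs{\cdot}_{g}$ for the norm given by $g$.

\subsection{A Weinstein neighborhood and two Hamiltonians}

Give $T^{*}Q$ the symplectic form that equals $dq\wedge dp$ in canonical coordinates. We need a standard refinement of Weinstein's theorem, which also appears in \cite[Section~1.4]{BM14}.

\begin{lem}\label{l:weinstein}
There is a Weinstein neighborhood of $Q$ in which, near the center of the ball, the coordinates $(q,p)$ of the ball are the canonical coordinates on $T^{*}Q$ attached to the chart $q$.
\end{lem}

\begin{proof}
Take a compatible almost complex structure $I$ that is standard near the center. Use the metric $\w(\cdot,I\cdot)$ to identify $T^{*}Q$ with $TQ$ and to define the map $(q,v)\mapsto\exp_{q}(Iv)$. This embeds a neighborhood of the zero section, is symplectic along the zero section, and equals $(q,p)\mapsto q+ip$ near the center. Now make it symplectic by Moser's argument, using the primitive given by the fiberwise radial homotopy. That primitive vanishes near the center, so the map is unchanged there.
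\end{proof}

Fix this neighborhood, and for small $\delta>0$ let $\cN_{\delta}=\{\abs{p}_{g}\leq\delta\}$ inside it. Also fix $0<\e<\min(\frac12,\frac R2)$.

\subsubsection{The rotation $G$}

Choose a smooth $\chi:\R\to\R$ with $\chi(u)=0$ for $u\leq0$, with $\chi(u)=u$ for $u\geq\e$, and with $0<\chi'(u)<2$ for $u>0$. Define
$$
G(z)=\chi\big(\tfrac12(R-\pi\abs{z}^{2})\big)\quad\text{on }\bB_{R},
$$
and $G=0$ elsewhere. On the ball the flow is $z\mapsto e^{-i\pi t\chi'}z$, with $\chi'$ evaluated at $\frac12(R-\pi\abs z^{2})$. In particular
\begin{equation}\label{e:rot}
\vp_{G}^{t}(z)=e^{-i\pi t}z\quad\text{wherever }G(z)\geq\e .
\end{equation}
As $0<\chi'<2$, the only orbits of $G$ are the center, of action $R/2$, and the points where $G=0$, of action $0$. For any Liouville domain containing $\bB_{R}$ in its interior, Theorem~\ref{t:spectral}(b) and (c) therefore give
\begin{equation}\label{e:cG}
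c(G)=R/2 .
\end{equation}

\subsubsection{The geodesic flow $K$}

Choose a smooth non-increasing $k:[0,\infty)\to[0,R]$ that equals $R$ near $0$, vanishes on $[1,\infty)$, and satisfies
\begin{equation}\label{e:k}
k''\geq\abs{k'}\quad\text{wherever }k\leq R/2 .
\end{equation}
For instance, on $[\frac23,1)$ let $k(u)$ be the multiple of $e^{-1/(1-u)}$ with $k(\frac23)=\frac34R$. Define
$$
K(q,p)=k(\abs{p}_{g}/\delta)\quad\text{on }\cN_{\delta},
$$
and $K=0$ elsewhere. Identify $T^{*}Q$ with $TQ$ using $g$. For a unit speed geodesic $\gamma$ and $0<r\leq\delta$ we then have
\begin{equation}\label{e:flow}
\vp_{K}^{s}\big(\gamma(0),r\dot\gamma(0)\big)=\big(\gamma(\ell),r\dot\gamma(\ell)\big),
\quad\text{where }\ell=\ell(r)=-\frac{s}{\delta}\,k'(r/\delta).
\end{equation}

The next theorem is the only place where orientability and curvature enter. Its proof is in Section~\ref{s:parity}.

\begin{thm}\label{t:odd}
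If $\delta$ is small enough, then for all $s\in[\e,1-\e]$ every fixed point $x$ of $\vp_{G}^{1-s}\circ\vp_{K}^{s}$ with $G(x)\geq K(x)+\e$ is odd.
\end{thm}

\subsection{Using the comparison to bound the width}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $F$ be a compactly supported Hamiltonian such that $\vp_{F}^{1}$ displaces $Q$. Choose a Liouville domain $W$ whose interior contains $Q$, the ball and the support of $F$. Take $\delta$ so small that Theorem~\ref{t:odd} applies, $\cN_{\delta}\subset\Int W$, and $\vp_{F}^{1}$ displaces $\cN_{\delta}$. By \eqref{e:cG} and the two parts of Theorem~\ref{t:ineq},
$$
R/2=c(G)\leq c(K)+\e(1+R)\leq\norm{F}+\e(1+R).
$$
Letting $\e\to0$ gives $R\leq2\norm{F}$. Now take the supremum over $R$ and the infimum over $F$.
\end{proof}

\section{The parity of the fixed points}\label{s:parity}

This section proves Theorem~\ref{t:odd}. Let $s$ and $x$ be as in its statement, and put
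$$
y=\vp_{K}^{s}(x),\qquad \alpha=\pi(1-s)\in[\pi\e,\pi-\pi\e].
$$
Since $x=\vp_{G}^{1-s}(y)$, we have $G(y)=G(x)\geq\e$. So $x$ and $y$ lie in the ball, and \eqref{e:rot} gives
\begin{equation}\label{e:xy}
x=e^{-i\alpha}y .
\end{equation}
We also have $K(x)<G(x)\leq R/2$. All constants below, and all thresholds for $\delta$, are independent of $s$ and $x$, and the constants are independent of $\delta$.

\subsection{Locating the fixed point}

\begin{lem}\label{l:center}
The points $x$ and $y$ lie in $\cN_{\delta}$, and they tend to the center of the ball uniformly as $\delta\to0$.
\end{lem}

\begin{proof}
If $x\notin\cN_{\delta}$ then $y=x$, and \eqref{e:xy} forces $x=0\in Q$, which is absurd. So $x\in\cN_{\delta}$, and $y\in\cN_{\delta}$ because the flow of $K$ preserves this set. The compact sets $\cN_{\delta}\cap\bB_{R}$ decrease to $Q\cap\bB_{R}=\R^{n}\cap\bB_{R}$, so $\operatorname{Im}x$ and $\operatorname{Im}y$ tend to $0$ uniformly. By \eqref{e:xy},
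$$
\sin\alpha\,\operatorname{Re}y=\cos\alpha\,\operatorname{Im}y-\operatorname{Im}x .
$$
Since $\sin\alpha\geq\sin\pi\e>0$, it follows that $\abs{x}=\abs{y}\to0$.
\end{proof}

For small $\delta$ we may thus write $x=(q_{0},p_{0})$ and $y=(q_{1},p_{1})$ in the coordinates of Lemma~\ref{l:weinstein}, which are at once ball coordinates and cotangent coordinates. As $K(x)<R$, the number $r=\abs{p_{0}}_{g}$ lies in $(0,\delta]$. By \eqref{e:flow}, $x$ and $y$ are joined by a unit speed geodesic $\gamma:[0,\ell]\to Q$, where $\ell=\ell(r)\geq0$.

\begin{lem}\label{l:long}
There is a constant $\ell_{0}>0$ such that, for small $\delta$,
$$
\ell\geq\ell_{0}\quad\text{and}\quad \ell'(r)\leq-\ell_{0}/\delta .
$$
\end{lem}

\begin{proof}
For a unit speed geodesic $\sigma$ in the chart, let $P(t)\in\R^{n}$ be the coordinates of the covector $g(\dot\sigma(t),\cdot)$. The Euclidean products $P(0)\cdot\dot\sigma(t)$ and $P(0)\cdot P(t)$ are positive at $t=0$. By compactness there is an $\ell_{0}>0$ such that every unit speed geodesic starting near the center stays in the chart, with both products positive, for $0\leq t\leq\ell_{0}$. If $\ell<\ell_{0}$, we apply this to $\gamma$ and get
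$$
p_{0}\cdot(q_{1}-q_{0})\geq0\quad\text{and}\quad p_{0}\cdot(p_{0}+p_{1})>0 .
$$
But \eqref{e:xy} says $x-y=-i\tan(\alpha/2)(x+y)$, whose real part is
$$
(q_{1}-q_{0})+\tan(\alpha/2)\,(p_{0}+p_{1})=0 .
$$
Since $\tan(\alpha/2)>0$, pairing with $p_{0}$ gives a contradiction. Hence $\ell\geq\ell_{0}$. Finally $K(x)<R/2$, so \eqref{e:k} gives
$$
\ell'(r)=-s\,k''(r/\delta)/\delta^{2}\leq-s\abs{k'(r/\delta)}/\delta^{2}=-\ell/\delta\leq-\ell_{0}/\delta. \qedhere
$$
\end{proof}

\subsection{The linearized geodesic flow}

Let $B$ be the derivative of $\vp_{K}^{s}$ at $x$. In the coordinates $(q,p)$ write $B(\xi_{0},\eta_{0})=(\xi_{1},\eta_{1})$.

\begin{lem}\label{l:jacobi}
There is a constant $C$ such that the following hold for small $\delta$.
\begin{enumerate}
\item[(i)] The linear map $V:(\xi_{0},\eta_{0})\mapsto(\xi_{0},\xi_{1})$ has negative determinant.
\item[(ii)] $\abs{\eta_{0}}+\abs{\eta_{1}}\leq C\delta\,(\abs{\xi_{0}}+\abs{\xi_{1}})$.
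\end{enumerate}
\end{lem}

\begin{proof}
Let $\zeta_{j}\in T_{q_{j}}Q$ be the vertical part of $(\xi_{j},\eta_{j})$ for the Levi-Civita connection. Since $\abs{p_{j}}_{g}\leq\delta$, we have $\eta_{j}=g(q_{j})\zeta_{j}+O(\delta)\xi_{j}$, where the matrix $g(q_{j})$ is positive definite. So it is enough to prove both claims with $\zeta_{j}$ in place of $\eta_{j}$.

Split vectors along $\gamma$ into a scalar component $\top$ in the direction $\dot\gamma$ and a normal component $\perp$. Differentiating \eqref{e:flow} gives
\begin{gather}
\xi_{1}^{\top}=\xi_{0}^{\top}+\ell'(r)\,\zeta_{0}^{\top},\qquad \zeta_{1}^{\top}=\zeta_{0}^{\top},\label{e:tan}\\
(\xi_{0}^{\perp},\zeta_{0}^{\perp})=(J(0),rJ'(0)),\qquad(\xi_{1}^{\perp},\zeta_{1}^{\perp})=(J(\ell),rJ'(\ell)),\label{e:nor}
\end{gather}
for a normal Jacobi field $J$ along $\gamma$. Because the curvature is non-positive, $\abs{J}_{g}^{2}$ is a convex function for every Jacobi field.

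For (i) we need the sign of the determinant of $\zeta_{0}\mapsto\xi_{1}$ when $\xi_{0}=0$. Take a parallel orthonormal frame along $\gamma$ whose first vector is $\dot\gamma$. Since $Q$ is orientable, the frames at the two ends of $\gamma$ have the same orientation in the chart, so we may compute the sign in this frame. There the map is block diagonal, with blocks $\ell'(r)$ and $r^{-1}Y(\ell)$. Here $Y(t)$ sends $J'(0)$ to $J(t)$, for normal Jacobi fields with $J(0)=0$. By convexity $Y(t)$ is invertible for all $t>0$, and $Y(t)/t\to\id$ as $t\to0$. Hence $\det Y(\ell)>0$, while $\ell'(r)<0$ by Lemma~\ref{l:long}.

For (ii), equation \eqref{e:tan} and Lemma~\ref{l:long} give
$$
|\zeta_{0}^{\top}|=|\zeta_{1}^{\top}|\leq(\delta/\ell_{0})\,|\xi_{1}^{\top}-\xi_{0}^{\top}| .
$$
For the normal components put $m=\max(\abs{J(0)}_{g},\abs{J(\ell)}_{g})$. Convexity gives $\abs{J}_{g}\leq m$ on $[0,\ell]$, so $\abs{J''}_{g}\leq\kappa m$ there, where $\kappa$ bounds the curvature tensor of $g$. Taylor's formula in the parallel frame, on the intervals $[0,\ell_{0}]$ and $[\ell-\ell_{0},\ell]$, shows that
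$$
\abs{J'(0)}_{g},\ \abs{J'(\ell)}_{g}\leq\Big(\frac{2}{\ell_{0}}+\frac{\kappa\ell_{0}}{2}\Big)m .
$$
As $r\leq\delta$, the claim now follows from \eqref{e:nor}.
\end{proof}

\subsection{The sign of the determinant}

\begin{proof}[Proof of Theorem~\ref{t:odd}]
By \eqref{e:rot} and Lemma~\ref{l:center}, the derivative of $\vp_{G}^{1-s}\circ\vp_{K}^{s}$ at $x$ is $e^{-i\alpha}B$. Rotations have real determinant $1$, so
$$
\det(\id-e^{-i\alpha}B)=\det(e^{i\alpha}-B).
$$
The map $e^{i\alpha}-B$ sends $(\xi_{0},\eta_{0})$ to
$$
\big(\cos\alpha\,\xi_{0}-\xi_{1}-\sin\alpha\,\eta_{0},\ \ \sin\alpha\,\xi_{0}+\cos\alpha\,\eta_{0}-\eta_{1}\big).
$$
Express this in terms of $(\xi_{0},\xi_{1})=V(\xi_{0},\eta_{0})$. By Lemma~\ref{l:jacobi}(ii),
$$
(e^{i\alpha}-B)\,V^{-1}=\begin{pmatrix}\cos\alpha\cdot\id&-\id\\ \sin\alpha\cdot\id&0\end{pmatrix}+O(\delta).
$$
Therefore
$$
\det(\id-e^{-i\alpha}B)=\big(\sin^{n}\alpha+O(\delta)\big)\det V .
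$$
For small $\delta$ the first factor is positive, because $\sin\alpha\geq\sin\pi\e$. The second is negative by Lemma~\ref{l:jacobi}(i). So $x$ is odd.
\end{proof}

\section{The two inequalities}\label{s:ineq}

It remains to prove Theorem~\ref{t:ineq}. Both parts come from one lemma.

\subsection{The spectral invariant along a path}

\begin{lem}\label{l:path}
Let $H^{s}$, for $s\in[s_{0},s_{1}]$, be a smooth family of Hamiltonians supported in a fixed compact subset of $\Int W$, and let $\e>0$. Suppose that
\begin{equation}\label{e:hyp}
\int_{0}^{1}(\partial_{s}H^{s})(t,x(t))\,dt>-\e
\end{equation}
for every $s$ and every orbit $x$ of $H^{s}$ that is not odd. Then $c(H^{s_{1}})\geq c(H^{s_{0}})-\e(s_{1}-s_{0})$.
\end{lem}

\begin{proof}
We first find arbitrarily $C^{2}$-small admissible $P$ such that $H^{s}+P$ is non-degenerate for almost every $s$. Start with a small admissible $P_{0}$ with $a>0$. The pairs $(s,x)$, with $x$ a fixed point of $\vp^{1}_{H^{s}+P_{0}}$, form a compact subset of $[s_{0},s_{1}]\times\Int W$. At each such pair, a perturbation supported near the orbit can move the time-one image of $x$ in any direction to first order. By compactness, finitely many perturbations $P_{1},\dots,P_{N}$ supported in $\Int W$ suffice for all pairs. So for $P=P_{0}+\sum v_{i}P_{i}$ with $v\in\R^{N}$ small, the map $(v,x)\mapsto(x,\vp^{1}_{H^{s}+P}(x))$ is transverse to the diagonal for every $s$. By the theorems of Sard and Fubini, almost every small $v$ has the required property.

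If $P$ is small enough, then \eqref{e:hyp} also holds for the orbits of $H^{s}+P$ that are not odd. Otherwise we could let $P\to0$ and pass to a limit of orbits violating \eqref{e:hyp}. The limit would be an orbit of some $H^{s}$ that is not odd and violates \eqref{e:hyp}.

By Theorem~\ref{t:spectral}(a) the function $f(s)=c(H^{s}+P)$ is Lipschitz. So at almost every interior $s$, the function $f$ is differentiable and $H^{s}+P$ is non-degenerate. Fix such an $s$. For $\sigma$ near $s$, the orbits of $H^{\sigma}+P$ form finitely many smooth families, each of constant parity. By Theorem~\ref{t:spectral}(b), there is one even family $x^{\sigma}$ with
$$
f(\sigma)=\cA_{H^{\sigma}+P}(x^{\sigma})
$$
along a sequence $\sigma\to s$ with $\sigma\neq s$. By continuity this also holds at $\sigma=s$, so the two sides have the same derivative there. Orbits are critical points of the action, and hence
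$$
f'(s)=\int_{0}^{1}(\partial_{s}H^{s})(t,x^{s}(t))\,dt>-\e .
$$
Integrate over $s$, and then let $P\to0$ using Theorem~\ref{t:spectral}(a).
\end{proof}

If the integral in \eqref{e:hyp} vanishes for all orbits, we may apply the lemma to the family and to its reverse, with any $\e>0$. We conclude that $c(H^{s_{0}})=c(H^{s_{1}})$.

\subsection{Proof of Theorem~\ref{t:ineq}}

Fix smooth functions $\beta_{0},\beta_{1}\geq0$ of $t$ with integral $1$, supported in $(0,\frac12)$ and $(\frac12,1)$ respectively. An autonomous Hamiltonian $H$ supported in $\Int W$ is constant along the orbits of $(1-s+s\beta_{j})H$. The integral in \eqref{e:hyp} therefore vanishes for this family, and
\begin{equation}\label{e:rep}
c(\beta_{j}H)=c(H).
\end{equation}

\begin{proof}[Proof of part (i)]
The Hamiltonian $H^{s}=s\beta_{0}K+(1-s)\beta_{1}G$ has time-one map $\vp_{G}^{1-s}\circ\vp_{K}^{s}$. Along the orbit of a fixed point $x$, the function $K$ equals $K(x)$ for $t\leq\frac12$ and the function $G$ equals $G(x)$ for $t\geq\frac12$. So the integral in \eqref{e:hyp} is $K(x)-G(x)$. By hypothesis Lemma~\ref{l:path} applies on $[\e,1-\e]$, and it gives
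$$
c(H^{\e})\leq c(H^{1-\e})+\e .
$$
By Theorem~\ref{t:spectral}(a), both $c(H^{0})-c(H^{\e})$ and $c(H^{1-\e})-c(H^{1})$ are at most $\e\max G$. Finally $c(H^{0})=c(G)$ and $c(H^{1})=c(K)$ by \eqref{e:rep}.
\end{proof}

\begin{proof}[Proof of part (ii)]
This is the usual argument, as in \cite{HZ94,FGS05}. Reparametrizing time changes neither $\vp_{F}^{1}$ nor $\norm{F}$, so we may assume that $F_{t}=0$ for $t\in[0,\frac12]$. Then $H^{s}=s\beta_{0}K+F$ has time-one map $\vp_{F}^{1}\circ\vp_{K}^{s}$. This map displaces $\supp K$, so each fixed point $x$ lies outside $\supp K$, and the integral in \eqref{e:hyp} is $K(x)=0$. Hence $c(\beta_{0}K+F)=c(F)$. By \eqref{e:rep} and Theorem~\ref{t:spectral}(a) and (c),
$$
c(K)=c(\beta_{0}K)\leq c(F)-\int_{0}^{1}\min F_{t}\,dt\leq\int_{0}^{1}(\max F_{t}-\min F_{t})\,dt=\norm{F}. \qedhere
$$
\end{proof}

\end{document}
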